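\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Elk}{\mathcal{E}_{\lambda,k}}
\newcommand{\MG}{M_{\lambda,k}(\Gamma)}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\corank}{\operatorname{corank}}

\begin{document}

\title[Vanishing of orthogonal modular forms]{A short proof of the vanishing theorems for vector-valued orthogonal modular forms}
\author{Claude}
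\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55}
\keywords{orthogonal modular forms, vanishing theorem, square integrability}

\begin{abstract}
Ma proved two vanishing theorems for vector-valued modular forms of small weight on ${\rm O}(2,n)$,
one through a theory of vector-valued Jacobi forms and the other through the classification of unitary highest weight modules.
We give a short proof of a single stronger statement which contains both.
It consists of an estimate of the Fourier series on a Siegel set and an integration by parts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A nonzero holomorphic modular form cannot have too small a weight.
For vector-valued Siegel modular forms this was made precise by Freitag \cite{Fr} and Weissauer \cite{We}.
For orthogonal groups it is the principal application of the theory built in the memoir of Ma \cite{Ma}.
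The purpose of this note is to reach that application by a short route.

Let $L$ be a lattice of signature $(2,n)$ with $n\geq 3$, and let ${\G}<{\rm O}^{+}(L)$ have finite index.
A weight is a pair $(\lambda,k)$, where $k\in{\Z}$ and the partition
$\lambda=(\lambda_1\geq\cdots\geq\lambda_n)$ labels an irreducible representation $V_\lambda$ of ${\rm O}(n,{\C})$.
Put $\bar\lambda_i=\lambda_i-\lambda_{n+1-i}$ for $1\leq i\leq [n/2]$,
and let $\corank(\lambda)$ be the number of indices $i$ with $\bar\lambda_i=\bar\lambda_1$.
We write ${\MG}$ for the space of modular forms of weight $(\lambda,k)$.

\begin{theorem}\label{thm: main}
Let $\lambda\ne 1,\det$. Then ${\MG}=0$ for all
\[
k<n+\lambda_1-\corank(\lambda)-1.
\]
\end{theorem}

Since $\corank(\lambda)\leq n/2$, we obtain Ma's first vanishing theorem,
now with no assumption on the Witt index of $L$.

\begin{corollary}[\cite{Ma} Theorem 9.1]\label{cor: VT I}
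For $\lambda\ne 1,\det$ and $k<\lambda_1+n/2-1$ we have ${\MG}=0$.
\end{corollary}

Ma's second vanishing theorem (\cite{Ma} Theorem 11.1) has the bound of Theorem \ref{thm: main} for square integrable forms and cusp forms,
and the smaller bound $k<n-\sum_i\bar\lambda_i-1$ for arbitrary forms.
So it is contained in Theorem \ref{thm: main} as well.

\subsection*{The proof}

Theorem \ref{thm: main} is the combination of two facts about a modular form $f\ne0$ of weight $(\lambda,k)$.
\begin{enumerate}
\item If $k<n+\lambda_1-1$, then $f$ is square integrable (Proposition \ref{prop: L2}).
\item If $f$ is square integrable, then $k\geq n+\lambda_1-\corank(\lambda)-1$ (Proposition \ref{prop: bound}).
\end{enumerate}
The new point is (1).
Toward a $1$-dimensional cusp all terms of the Fourier series decay exponentially, except those indexed by one isotropic ray.
The coefficients of these terms lie in the very subspace of $V_\lambda$ on which the Petersson metric is smallest.
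The estimate in \cite{Ma} Chapter 10 treats all directions of $V_\lambda$ alike and does not detect this.
Accordingly, Corollary \ref{cor: VT I} has a separate proof there, which passes through
partial toroidal compactifications, Fourier-Jacobi expansions, filtrations of the automorphic vector bundles
and a vanishing theorem for scalar-valued Jacobi forms (Chapters 5--9).
Once (1) is known, none of these is needed.
For (2) we compute the norm of one derivative of $f$, in place of quoting the classification of unitary highest weight modules.

We take from \cite{Ma} only the definitions.
The outside results we use are classical:
reduction theory \cite{Bo}, and the highest weight theory of ${\rm SO}(n)$ including the Pieri rule and the Casimir eigenvalues.
They are stated where they are needed.

\subsection*{Earlier work}

The plan of deriving vanishing from square integrability is due to Weissauer \cite{We} in the Siegel case,
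and is also that of \cite{Ma} Chapter 11.
For holomorphic differential forms, which have weight $(\wedge^k,k)$, the assertion (1) was recently obtained by Ma \cite{Ma2},
on general locally symmetric varieties, from $L^2$-cohomology, mixed Hodge theory and Pommerening's extension theorem.
The properties of Fourier coefficients in Lemma \ref{lem: Fourier} are known (\cite{Ma} \S 3.4 and \S 6.1);
we derive them all at once from the usual proof of the Koecher principle.
The inequality (2) is a case of Parthasarathy's Dirac inequality (\cite{Pa}, see also \cite{EHW}, \cite{PPST}).
The Casimir computation we use for it, and its scalar-valued variant in \S \ref{ssec: tensor},
are familiar from the unitarity bounds of conformal field theory \cite{Mi}.

\subsection*{Organization}

Theorem \ref{thm: main} is proved in \S \ref{sec: Fourier} -- \S \ref{sec: VT}.
In \S \ref{sec: appl}, which is not needed for it, the same calculations are used to recover
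the vanishing of holomorphic tensors, the criterion for square integrability (in a sharp form) and the Siegel operator.

\subsection*{Notations}

(1) The domain ${\D}$ is a component of
$\{[\omega]\in\mathbb{P}L_{\C} \mid (\omega,\omega)=0,\ (\omega,\bar\omega)>0\}$.
Its stabilizer in ${\rm O}(L_{\R})$ is $G={\rm O}^{+}(L_{\R})$, and $G_{\Q}=G\cap{\rm O}(L_{\Q})$.
The bundles ${\LL}$ and ${\E}$ have fibers ${\C}\omega$ and $\omega^\perp/{\C}\omega$ over $[\omega]$.
We put ${\Elk}={\E}_\lambda\otimes{\LL}^{\otimes k}$, where ${\E}_\lambda\subset{\E}^{\otimes|\lambda|}$ is given by the orthogonal Schur functor.
These bundles are defined on the whole quadric $(\omega,\omega)=0$ and are ${\rm O}(L_{\C})$-equivariant there.
For a section $f$ we write $(g^*f)(x)=g^{-1}f(gx)$.
Then ${\MG}$ consists of the holomorphic sections of ${\Elk}$ over ${\D}$ with $\gamma^*f=f$ for all $\gamma\in{\G}$.

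(2) We fix $[\omega_0]\in{\D}$, with stabilizer $K\simeq{\rm SO}(2)\times{\rm O}(n)$ in $G$.
Let $W$ be the fiber of ${\Elk}$ over $[\omega_0]$, with a $K$-invariant norm.
The \textit{lift} of $f\in{\MG}$ is
\begin{equation}\label{eqn: lift}
F\colon{\G}\backslash G\to W,\qquad F(g)=(g^*f)([\omega_0]).
\end{equation}
Thus $|F(g)|$ is the Petersson norm of $f$ at $g[\omega_0]$, and $f$ is \textit{square integrable} when $|F|\in L^2({\G}\backslash G)$.

(3) As a representation of ${\rm SO}(n,{\C})$, $V_\lambda$ is either irreducible with highest weight $\bar\lambda$, or
(only for even $n$) has a second summand whose highest weight is $\bar\lambda$ with the sign of the last entry changed (\cite{FH} \S 19).
When $\lambda\ne1,\det$, each of these highest weights has first entry $\lambda_1>0$.

\section{Fourier expansion}\label{sec: Fourier}

In this section we determine where the Fourier coefficients of a modular form can lie.

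Since $L$ is indefinite of rank $\geq5$, we can choose isotropic vectors $e,e'\in L_{\Q}$ with $(e,e')=1$.
The space $V=\langle e,e'\rangle^\perp\subset L_{\Q}$ has signature $(1,n-1)$.
The map
\[
Z\mapsto\omega(Z)=e'+Z-\tfrac12(Z,Z)e
\]
identifies ${\D}$ with the tube domain $V_{\R}+i{\CC}$, where ${\CC}$ is a component of $\{Y\in V_{\R}\mid (Y,Y)>0\}$.
We trivialize ${\LL}$ by $\omega(Z)$, and ${\E}$ by the isometries
\begin{equation}\label{eqn: trivialize}
V_{\C}\to\omega(Z)^\perp/{\C}\omega(Z),\qquad x\mapsto x-(x,Z)e.
\end{equation}
Sections of ${\Elk}$ then become functions with values in $V_\lambda=(V_{\C})_\lambda$, on which we fix any Hermitian norm.

We use three kinds of elements of $G$.
For $x\in V_{\R}$, let $T_x$ fix $e$, send $e'$ to $\omega(x)$, and send $y\in V_{\R}$ to $y-(x,y)e$.
Let $G_0={\rm SO}^{+}(V_{\R})$ act trivially on $e,e'$.
For $s>0$, let $d_s$ send $e,e'$ to $se,s^{-1}e'$ and act trivially on $V_{\R}$.
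For $h\in G_0$ we have $T_x\omega(Z)=\omega(Z+x)$, $h\omega(Z)=\omega(hZ)$ and $d_s\omega(Z)=s^{-1}\omega(sZ)$.
Applying these elements to \eqref{eqn: trivialize} as well, we find
\begin{equation}\label{eqn: action}
\begin{gathered}
(T_x^*f)(Z)=f(Z+x),\qquad (h^*f)(Z)=h^{-1}f(hZ),\\
(d_s^*f)(Z)=s^kf(sZ).
\end{gathered}
\end{equation}
In particular $f\in{\MG}$ is periodic, and so has a Fourier expansion
\[
f(Z)=\sum_{l}c(l)\exp(2\pi i(l,Z)),\qquad c(l)\in V_\lambda,
\]
which converges absolutely on the tube domain. Here $l$ runs over a lattice in $V$.
By \eqref{eqn: action}, we have $c(\gamma l)=\gamma c(l)$ for $\gamma$ in the arithmetic group ${\G}_0={\G}\cap G_0$.

For an isotropic vector $v\ne0$ in ${\Cbar}$, let $U_v\subset G_0$ be the unipotent radical of the stabilizer of ${\R}v$.
It consists of the maps
\[
E_m(x)=x-(m,x)v+(v,x)m-\tfrac12(m,m)(v,x)v,\qquad m\in v^\perp.
\]
Given another isotropic vector $v'$ with $(v,v')=1$,
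let $h_t$ send $v,v'$ to $tv,t^{-1}v'$ and act trivially on $\langle v,v'\rangle^\perp$.
For $\lambda\ne1,\det$,
\begin{equation}\label{eqn: top weight}
h_t \ \textrm{acts on the invariant subspace}\ V_\lambda^{U_v}\ \textrm{by}\ t^{\lambda_1}.
\end{equation}
Indeed, each weight space of $\{h_t\}$ in $V_\lambda^{U_v}$ is stable under ${\rm SO}(\langle v,v'\rangle_{\C}^\perp)$,
so it contains a highest weight vector for this group.
Being fixed by $U_v$, that vector is a highest weight vector for ${\rm SO}(V_{\C})$, and the first entry of its weight is $\lambda_1$.

\begin{lemma}\label{lem: Fourier}
Let $f\in{\MG}$.

(1) If $c(l)\ne0$, then $l\in{\Cbar}$.

(2) If $v\ne0$ is a rational isotropic vector in ${\Cbar}$ and $l\in{\Q}v$, then $c(l)\in V_\lambda^{U_v}$.

(3) If $\lambda\ne1,\det$, then $c(0)=0$.
\end{lemma}

\begin{proof}
Call an isotropic vector $v\ne0$ in ${\Cbar}$ \textit{good} if $U_v\subset B{\G}_0$ for some compact set $B\subset G_0$.
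Rational $v$ are good, since ${\G}_0\cap U_v$ is then a lattice in the vector group $U_v$.
If $V$ is anisotropic, then $G_0/{\G}_0$ is compact (\cite{Bo} \S 8) and all $v$ are good.
In either case the good rays are dense in $\partial{\CC}$.

Let $v$ be good and fix $Y_0\in{\CC}$.
For all $l$ and all $Y\in{\CC}$ we have $|c(l)|\exp(-2\pi(l,Y))\leq\max_{x\in V_{\R}}|f(x+iY)|$.
If we write $u\in U_v$ as $b\gamma$ with $b\in B$ and $\gamma\in{\G}_0$, it follows that
\begin{equation}\label{eqn: bounded}
|u\,c(l)|\exp(-2\pi(ul,Y_0))=|b\,c(\gamma l)|\exp(-2\pi(\gamma l,b^{-1}Y_0))
\end{equation}
is a bounded function of $u$.
Suppose that $c(l)\ne0$, and take $u=E_{rm}$ with $r\in{\R}$ and $m\in v^\perp-{\R}v$, so that $(m,m)<0$.
Then $E_{rm}c(l)$ is a nonzero polynomial in $r$, and
\[
(E_{rm}l,Y_0)=\tfrac12|(m,m)|\,(v,Y_0)\,(v,l)\,r^2+O(r).
\]
Hence the boundedness of \eqref{eqn: bounded} forces $(v,l)\geq0$.
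By density this holds for all $v\in\partial{\CC}$, and (1) follows because ${\Cbar}$ is self-dual.

If $l\in{\R}v$, then $E_{rm}l=l$. So the polynomial $E_{rm}c(l)$ is bounded, hence constant.
This proves (2), and shows that $c(0)\in V_\lambda^{U_v}$ for every good $v$.
Take good $v,v'$ with $(v,v')=1$.
By \eqref{eqn: top weight} for $v$ and for $v'$, the element $h_t$ multiplies $c(0)$ both by $t^{\lambda_1}$ and by $t^{-\lambda_1}$.
This proves (3).
\end{proof}

As usual, $f$ is a \textit{cusp form} if, for every choice of $e,e'$, we have $c(l)=0$ for all $l\notin{\CC}$.

\section{Square integrability}\label{sec: L2}

In this section we prove the following.

\begin{proposition}\label{prop: L2}
Let $\lambda\ne1,\det$ and $f\in{\MG}$.
If $k<n+\lambda_1-1$, or if $f$ is a cusp form, then $f$ is square integrable.
\end{proposition}

\subsection{Siegel sets}\label{ssec: Siegel set}

We first recall reduction theory.
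If $V$ is isotropic, we choose rational isotropic vectors $v,v'\in{\Cbar}$ with $(v,v')=1$.
The stabilizer of the flag $\langle e\rangle\subset\langle e,v\rangle$ is a minimal rational parabolic subgroup $NMA$ of $G$,
where $A=\{d_sh_t\}$ and $N=\{T_x\}\cdot U_v$.
The roots of $A$ in $N$ are $st$ and $s/t$ with multiplicity $1$, and $s$ and $t$ with multiplicity $n-2$.
Their product is $s^nt^{n-2}$. We put
\[
A^+=\{d_sh_t\mid s\geq t\geq1\},\qquad d\mu=s^{-n}t^{2-n}\,\frac{ds}{s}\frac{dt}{t}.
\]
If $V$ is anisotropic, we use instead the stabilizer of $\langle e\rangle$, with
$A^+=\{d_s\mid s\geq1\}$ and $d\mu=s^{-n}\,ds/s$.
In both cases the Haar measure of $G=NM\cdot A\cdot K$ is the product of $d\mu$ and the Haar measures of $NM$ and $K$.

A \textit{Siegel set} is a set $\mathfrak{S}=\Omega A^+a_0K$ with $\Omega\subset NM$ compact and $a_0\in A$.
The theorem of Borel and Harish-Chandra (\cite{Bo} \S 12, \S 13) says that
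$G={\G}\,\Xi\,\mathfrak{S}$ for some Siegel set $\mathfrak{S}$ and some finite set $\Xi\subset G_{\Q}$.
As the roots are $\geq1$ on $A^+$, the sets $a^{-1}\Omega aa_0K$ for $a\in A^+$ all lie in one compact set $B\subset G$.
Therefore
\begin{equation}\label{eqn: reduction}
\int_{{\G}\backslash G}|F|^2\ \ll\ \sum_{\xi\in\Xi}\int_{A^+}\sup_{b\in B}|F(\xi ab)|^2\,d\mu(a).
\end{equation}

\subsection{Proof of Proposition \ref{prop: L2}}

The function $F(\xi\,\cdot)$ is the lift of $\xi^*f$, which satisfies the same hypothesis as $f$ for the group
$\xi^{-1}{\G}\xi\cap{\rm O}^+(L)$.
So it is enough to treat $\xi=1$ in \eqref{eqn: reduction}.

Suppose first that $V$ is isotropic. Put $Y_0=v+v'\in{\CC}$.
For $a=d_sh_t\in A^+$ we write $y=s/t\geq1$. For $l\in{\Cbar}$ we have
\[
\nu(l):=(l,sh_tY_0)=yt^2(l,v)+y(l,v')\ \geq\ (l,Y_0).
\]
The points $Z=b[\omega_0]$ with $b\in B$ form a compact subset of the tube domain.
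Hence $|F(ab)|\ll|(a^*f)(Z)|$, and there is $\eta>0$ with ${\rm Im}(Z)-\eta Y_0\in{\CC}$ for all these $Z$.
By \eqref{eqn: action} we have $(a^*f)(Z)=s^kh_t^{-1}f(sh_tZ)$.
Lemma \ref{lem: Fourier} (1) now gives, uniformly in $a\in A^+$ and $b\in B$,
\begin{equation}\label{eqn: estimate}
|F(ab)|\ \ll\ s^k\sum_{l\in{\Cbar}}|h_t^{-1}c(l)|\exp(-\pi\eta\,\nu(l))\cdot\exp(-\pi\eta(l,Y_0)).
\end{equation}
The term $l=0$ vanishes by Lemma \ref{lem: Fourier} (3).
The numbers $(l,v)$ and $(l,v')$ are nonnegative rationals with bounded denominators.
So, for some $\varepsilon>0$, the other terms are bounded as follows.

If $(l,v)=0$, then $l\in{\Q}_{>0}v$ and $(l,v')>0$. By Lemma \ref{lem: Fourier} (2) and \eqref{eqn: top weight},
\begin{equation}\label{eqn: slow}
|h_t^{-1}c(l)|\exp(-\pi\eta\,\nu(l))\ \leq\ |c(l)|\,t^{-\lambda_1}\exp(-\varepsilon y).
\end{equation}

If $(l,v)>0$, we use $V_\lambda\subset V_{\C}^{\otimes|\lambda|}$ and $yt^2\geq y+t^2-1$ to get
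\begin{equation}\label{eqn: fast}
|h_t^{-1}c(l)|\exp(-\pi\eta\,\nu(l))\ \ll\ |c(l)|\,t^{|\lambda|}\exp(-\varepsilon t^2)\exp(-\varepsilon y).
\end{equation}

The second bound is at most a constant multiple of the first, and the series $\sum_l|c(l)|\exp(-\pi\eta(l,Y_0))$ converges.
Thus $|F(ab)|\ll s^kt^{-\lambda_1}\exp(-\varepsilon y)$.
Since $s=yt$, the integral over $A^+$ in \eqref{eqn: reduction} is at most a constant times
\begin{equation}\label{eqn: integral}
\int_1^\infty y^{2k-n}\exp(-2\varepsilon y)\,\frac{dy}{y}\ \cdot\ \int_1^\infty t^{2(k-\lambda_1-n+1)}\,\frac{dt}{t}.
\end{equation}
This is finite when $k<n+\lambda_1-1$.
For a cusp form only \eqref{eqn: fast} occurs, and we have convergence for every $k$.

If $V$ is anisotropic, we take any rational $Y_0\in{\CC}$.
Then \eqref{eqn: estimate} holds with $h_t$ omitted and $\nu(l)=s(l,Y_0)$.
The numbers $(l,Y_0)$ for $l\ne0$ are positive rationals with bounded denominators.
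Hence $|F(ab)|\ll s^k\exp(-\varepsilon s)$, and again we have convergence for every $k$.
\qed

\section{Vanishing theorem}\label{sec: VT}

In this section we prove the following inequality and deduce Theorem \ref{thm: main}.
We write $p=\corank(\lambda)$ and $k_0=n+\lambda_1-p-1$.

\begin{proposition}\label{prop: bound}
Let $\lambda\ne1,\det$. If ${\MG}$ contains a square integrable form $f\ne0$, then $k\geq k_0$.
\end{proposition}

\subsection{Integration by parts}\label{ssec: parts}

Let $f$ be a square integrable modular form of any weight $(\lambda,k)$.
The Lie algebra $\mathfrak{g}$ of $G$, and so $\mathfrak{g}_{\C}$, acts on smooth functions on ${\G}\backslash G$ by right differentiation.

Every iterated derivative $DF$ of $F$ is square integrable.
Indeed, $DF(g)$ is a fixed linear function of finitely many Taylor coefficients of the holomorphic section $g^*f$ at $[\omega_0]$.
So Cauchy's estimates give $|DF(g)|^2\ll\int_{B}|F(gb)|^2db$ for a compact neighborhood $B$ of $1\in G$, and we integrate this over $g$.
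Moreover, if $X\in\mathfrak{g}$ and both $\psi$ and $X\psi$ are integrable, then $\int X\psi=0$,
as one sees by integrating $\psi(g\exp X)-\psi(g)=\int_0^1X\psi(g\exp rX)\,dr$ over $g$.
It follows that the $L^2$-product satisfies
\begin{equation}\label{eqn: parts}
\langle\phi,X\psi\rangle=-\langle\bar X\phi,\psi\rangle,\qquad X\in\mathfrak{g}_{\C},
\end{equation}
whenever $\phi,\psi$ are linear combinations of components of $F$ and of its derivatives.

We normalize $(\omega_0,\bar\omega_0)=1$ and take a real basis $u_1,\dots,u_n$ of $\langle\omega_0,\bar\omega_0\rangle^\perp$ with $(u_i,u_j)=-\delta_{ij}$.
For $x,y\in L_{\C}$, let $x\wedge y\in\mathfrak{g}_{\C}$ be the map $z\mapsto(y,z)x-(x,z)y$. Put
\[
X_i=\bar\omega_0\wedge u_i,\qquad H=\omega_0\wedge\bar\omega_0,\qquad R_{ij}=u_i\wedge u_j.
\]
The $R_{ij}$ span the Lie algebra of ${\rm O}(n)\subset K$, with $R_{ij}u_i=u_j$ and $R_{ij}u_j=-u_i$ for $i\ne j$.
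The rule $[X,x\wedge y]=Xx\wedge y+x\wedge Xy$ gives
\begin{equation}\label{eqn: bracket}
[\bar X_j,X_i]=R_{ij}+\delta_{ij}H.
\end{equation}

For $\alpha\in W^\vee$ let $\phi_\alpha=\alpha\circ F$.
The formula \eqref{eqn: lift} defines a holomorphic function on a neighborhood of $G$ in ${\rm O}(L_{\C})$,
and $F(gq)=q^{-1}F(g)$ if $q$ fixes $[\omega_0]$.
Hence $X\phi_\alpha=\phi_{X\alpha}$ for every $X\in\mathfrak{g}_{\C}$ preserving ${\C}\omega_0$.
Now $\bar X_j=\omega_0\wedge u_j$ acts by zero on both ${\C}\omega_0$ and $\omega_0^\perp/{\C}\omega_0$, while $H$ acts on them by $1$ and $0$.
Therefore
\begin{equation}\label{eqn: holomorphic}
\bar X_j\phi_\alpha=0,\qquad H\phi_\alpha=-k\phi_\alpha,\qquad R_{ij}\phi_\alpha=\phi_{R_{ij}\alpha}.
\end{equation}
Combining \eqref{eqn: parts}, \eqref{eqn: bracket} and \eqref{eqn: holomorphic}, we obtain
\begin{equation}\label{eqn: Gram}
\langle X_i\phi_\alpha,X_j\phi_\beta\rangle
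=k\,\delta_{ij}\langle\phi_\alpha,\phi_\beta\rangle-\langle\phi_{R_{ij}\alpha},\phi_\beta\rangle.
\end{equation}

\subsection{Proof of Theorem \ref{thm: main}}

It remains to choose the vectors to be inserted in \eqref{eqn: Gram}.

\begin{lemma}\label{lem: test}
Let $\lambda\ne1,\det$. There are $\alpha_1,\dots,\alpha_n\in W^\vee$, not all zero, such that
$\sum_iR_{ij}\alpha_i=k_0\alpha_j$ for every $j$.
\end{lemma}

\begin{proof}
Let $W_\rho$ be the irreducible representation of ${\rm SO}(n)$ with highest weight $\rho$.
We use two standard facts (see, e.g., \cite{CGH} \S 2).
The Casimir operator $-\sum_{i<j}R_{ij}^2$ acts on $W_\rho$ by $\kappa(\rho)=\sum_i\rho_i(\rho_i+n-2i)$,
in particular on ${\C}^n=\langle u_1,\dots,u_n\rangle$ by $n-1$.
If $\rho'$ is obtained by subtracting $1$ from an entry of $\rho$ and is still dominant, then $W_{\rho'}$ occurs in ${\C}^n\otimes W_\rho$ (the Pieri rule).

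The representation $W^\vee\simeq V_\lambda$ contains $W_\rho$ for $\rho=\bar\lambda$.
We subtract $1$ from the entry $\rho_p=\lambda_1$. The result $\rho'$ is dominant by the definition of $p$.
Expanding the Casimir operator of ${\C}^n\otimes W_\rho$, we see that
$S=\sum_{i<j}R_{ij}\otimes R_{ij}$ acts on the summand $W_{\rho'}$ by
\[
\tfrac12\bigl(n-1+\kappa(\rho)-\kappa(\rho')\bigr)=\tfrac12\bigl(n-1+(2\lambda_1-1+n-2p)\bigr)=k_0.
\]
Since $S(\sum_iu_i\otimes\alpha_i)=\sum_{i,j}u_j\otimes R_{ij}\alpha_i$,
any nonzero vector $\sum_iu_i\otimes\alpha_i$ of this summand has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: bound}]
With $\alpha_i$ as in Lemma \ref{lem: test}, summing \eqref{eqn: Gram} over $i,j$ gives
\[
0\ \leq\ \Bigl\|\sum_iX_i\phi_{\alpha_i}\Bigr\|^2=(k-k_0)\sum_j\|\phi_{\alpha_j}\|^2.
\]
The map $\alpha\mapsto\phi_\alpha$ is nonzero and $K$-equivariant, so it is injective by the irreducibility of $W^\vee$.
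Hence the last sum is positive, and $k\geq k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $k<k_0$ and $f\in{\MG}$.
Since $k_0<n+\lambda_1-1$, the form $f$ is square integrable by Proposition \ref{prop: L2}.
Then $f=0$ by Proposition \ref{prop: bound}.
\end{proof}

\begin{remark}
The holomorphic differential forms constructed by Horinaga and Ma \cite{HM} from Arthur's multiplicity formula
have weight $(\wedge^{p},n-p)$ with $0<p<n/2$. They lie exactly on the boundary $k=k_0$.
\end{remark}

\section{Applications}\label{sec: appl}

In this section we derive three further results of \cite{Ma} from the calculations above.

\subsection{Holomorphic tensors}\label{ssec: tensor}

The following is \cite{Ma} Theorem 9.5 when stated for the regular locus. We include a proof of the classical scalar-valued input.

\begin{corollary}
Let $\mathcal{X}$ be the regular locus of ${\G}\backslash{\D}$.
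For $0<k<n/2-1$, the bundle $(\Omega^1_{\mathcal{X}})^{\otimes k}$ has no nonzero holomorphic section.
\end{corollary}

\begin{proof}
A section pulls back to the complement of a set of codimension $\geq2$ in ${\D}$, and so extends over ${\D}$.
Since $\Omega^1_{\D}\simeq{\E}\otimes{\LL}$, it is a tuple of modular forms of weights $(\lambda,k)$ for various $\lambda$.
Those with $\lambda\ne1,\det$ vanish by Corollary \ref{cor: VT I}.
After replacing ${\G}$ by ${\G}\cap{\rm SO}(L)$, we are left with a form $f$ with $\lambda$ trivial.

In this case \eqref{eqn: estimate} still holds and gives $|F(ab)|\ll s^k$. So $f$ is square integrable, as $2k<n$.
We have $[H,X_i]=-X_i$, and $[R_{ij},X_i]=X_j$ for $i\ne j$.
Hence \eqref{eqn: bracket} and \eqref{eqn: holomorphic} give $\bar X_j\sum_iX_i^2F=(n-2-2k)X_jF$.
By \eqref{eqn: parts} and \eqref{eqn: Gram},
\[
\Bigl\|\sum_iX_i^2F\Bigr\|^2=(2k+2-n)\sum_j\|X_jF\|^2=nk(2k+2-n)\|F\|^2.
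\]
The last coefficient is negative, so $F=0$.
\end{proof}

\subsection{A criterion for square integrability}

Proposition \ref{prop: L2} has a converse.
Together they contain the assertions (2) and (3) of \cite{Ma} Theorem 10.1, and settle the range of weights left open between them.

\begin{corollary}
Let $\lambda\ne1,\det$.
A form $f\in{\MG}$ is square integrable if and only if it is a cusp form or $k<n+\lambda_1-1$.
\end{corollary}

\begin{proof}
Let $f$ be square integrable and not a cusp form.
By Lemma \ref{lem: Fourier}, for some choice of $e,e'$ there is an isotropic $v\ne0$ in ${\Cbar}$ with $c(v)\ne0$.
We use this $v$ in \S \ref{sec: L2} and take $iY_0$ as the base point, so that $M\subset K$.
A Siegel set meets only finitely many of its ${\G}$-translates (\cite{Bo} \S 15), so $|F|^2$ is integrable over every Siegel set.
For $u\in U_v$ we have
\[
F(T_xu\,d_sh_t)=s^kh_t^{-1}u^{-1}f(x+i\,suh_tY_0).
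\]
As a function of $x$, its Fourier coefficient of index $v$ is $s^kt^{-\lambda_1}\exp(-2\pi y)c(v)$,
by Lemma \ref{lem: Fourier} (2) and \eqref{eqn: top weight}.
By Bessel's inequality, \eqref{eqn: integral} with $\varepsilon=2\pi$ must be finite. Hence $k<n+\lambda_1-1$.
\end{proof}

\subsection{The Siegel operator}

Let $\lambda\ne1,\det$, and let $J=\langle e,v\rangle$ be a rational isotropic plane, with $v\in V\cap{\Cbar}$.
The corresponding cusp has coordinate $\tau=(v,Z)$.
In \cite{Ma}, ${\Elk}$ is extended over the boundary divisor $\Delta_J$ above this cusp by means of the trivialization of \S \ref{sec: Fourier},
so that the restriction of $f$ to $\Delta_J$ is
\[
\Phi_Jf=\lim_{r\to\infty}f(Z+irv).
\]
Let $G_J\subset G$ be the Jacobi group, whose elements preserve $J_{\R}$ and act trivially on $\wedge^2J_{\R}$ and on $V(J)=(J^\perp/J)_{\C}$.
Put $\lambda'=(\lambda_2,\dots,\lambda_{n-1})$.
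In these terms \cite{Ma} Theorem 6.1 reads as follows.

\begin{corollary}
The constant sub vector bundle of ${\Elk}$ with fiber $V_\lambda^{U_v}\simeq V(J)_{\lambda'}$ is $G_J$-invariant,
and has the scalar factor of automorphy of weight $k+\lambda_1$ of ${\rm SL}(J_{\R})$.
For $f\in{\MG}$, the function $\Phi_Jf$ is a $V_\lambda^{U_v}$-valued cusp form in $\tau$ of this weight
for the image of ${\G}\cap G_J$ in ${\rm SL}(J_{\R})$.
\end{corollary}

\begin{proof}
By the proof of \eqref{eqn: top weight}, the highest weights of $V_\lambda^{U_v}$ for ${\rm SO}(V(J))$ are those of $V_\lambda$ with the first entry deleted.
These are the highest weights of $V(J)_{\lambda'}$.

Let $g\in G_J$. Then $g\omega(Z)=j\,\omega(gZ)$, where $j=(\omega(Z),g^{-1}e)$ is the weight $1$ factor of automorphy of ${\rm SL}(J_{\R})$ at $\tau$.
The map \eqref{eqn: trivialize} sends $v$ to $(v\wedge e)\omega(Z)$, and $g$ commutes with $v\wedge e$.
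It sends $x\in v^\perp$ to a vector of $J_{\C}^\perp$ congruent to $x$ modulo $J_{\C}$.
Hence the factor of automorphy of $g$ on ${\E}$ is an isometry of $V_{\C}$ which multiplies $v$ by $j$ and is trivial on $v^\perp/{\C}v$.
So it lies in $h_jU_v({\C})$, and acts on $V_\lambda^{U_v}$ by $j^{\lambda_1}$. This proves the first assertion.

By Lemma \ref{lem: Fourier}, $\Phi_Jf=\sum_{l\in{\Q}_{>0}v}c(l)\exp(2\pi i(l,Z))$
is a $V_\lambda^{U_v}$-valued function of $\tau$ which vanishes at $i\infty$.
Since $g$ commutes with $T_{wv}=\exp(w\,v\wedge e)$ for all $w\in{\C}$, we have $g^*\Phi_Jf=\Phi_J(g^*f)$.
For $g\in{\G}\cap G_J$ this gives the modularity of $\Phi_Jf$,
and for $g\in G_{\Q}\cap G_J$ it gives the vanishing at every cusp.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo}
A.~Borel,
\textit{Introduction to arithmetic groups.}
Univ. Lecture Ser. \textbf{73}, Amer. Math. Soc., 2019.

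\bibitem{CGH}
D.~M.~J.~Calderbank, P.~Gauduchon, M.~Herzlich,
\textit{Refined Kato inequalities and conformal weights in Riemannian geometry.}
J. Funct. Anal. \textbf{173} (2000), 214--255. arXiv:math/9909116.

\bibitem{EHW}
T.~Enright, R.~Howe, N.~Wallach,
\textit{A classification of unitary highest weight modules.}
In: Representation theory of reductive groups, Progr. Math. \textbf{40}, Birkh\"auser, 1983, 97--143.

\bibitem{Fr}
E.~Freitag,
\textit{Ein Verschwindungssatz f\"ur automorphe Formen zur Siegelschen Modulgruppe.}
Math. Z. \textbf{165} (1979), 11--18.

\bibitem{FH}
W.~Fulton, J.~Harris,
\textit{Representation theory. A first course.}
Grad. Texts in Math. \textbf{129}, Springer, 1991.

\bibitem{HM}
S.~Horinaga, S.~Ma,
\textit{Holomorphic differential forms on some orthogonal modular varieties.}
arXiv:2606.31395.

\bibitem{Ma}
S.~Ma,
\textit{Vector-valued orthogonal modular forms.}
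Mem. Eur. Math. Soc. \textbf{21}, EMS Press, 2025. arXiv:2209.10135.

\bibitem{Ma2}
S.~Ma,
\textit{Square-integrability of holomorphic differential forms on locally symmetric varieties.}
arXiv:2608.01551.

\bibitem{Mi}
S.~Minwalla,
\textit{Restrictions imposed by superconformal invariance on quantum field theories.}
Adv. Theor. Math. Phys. \textbf{2} (1998). arXiv:hep-th/9712074.

\bibitem{PPST}
P.~Pand\v{z}i\'c, A.~Prli\'c, V.~Sou\v{c}ek, V.~Tu\v{c}ek,
\textit{Dirac inequality for highest weight Harish-Chandra modules I.}
arXiv:2209.15324.

\bibitem{Pa}
R.~Parthasarathy,
\textit{Criteria for the unitarizability of some highest weight modules.}
Proc. Indian Acad. Sci. Sect. A Math. Sci. \textbf{89} (1980), 1--24.

\bibitem{We}
R.~Weissauer,
\textit{Vektorwertige Siegelsche Modulformen kleinen Gewichtes.}
J. Reine Angew. Math. \textbf{343} (1983), 184--202.

\end{thebibliography}

\end{document}
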